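# Complete Pick pairs of kernels: the converse to Shimorin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2005 Shimorin gave a factorization condition on two reproducing kernels under which Pick's theorem holds for matrix-valued multipliers between their spaces. McCullough and Tsikalas proved the converse for diagonal holomorphic kernels and asked whether it holds in general. We prove that it does: an arbitrary pair of kernels on an arbitrary set is a complete Pick pair if and only if it has a Shimorin certificate. We deduce a Beurling–Lax–Halmos theorem for every complete Pick pair. We also show that the complete Pick and complete Carathéodory properties coincide for all holomorphic pairs. Finally, in contrast with the case of one kernel, the complete Pick property of a pair cannot be tested on data with a bounded number of rows.

## 1. Introduction

### 1.1 The problem

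For a function $f$ on $X\times X$, write $f\succeq0$ if $f$ is positive semidefinite. Products and quotients of such functions are pointwise, and $\Phi\Phi^*$ denotes $(x,y)\mapsto\Phi(x)\Phi(y)^*$. A *kernel* is a scalar function $k\succeq0$ with $k(x,x)>0$ for all $x$. Its Hilbert space is $H_k$.

Let $k,\ell$ be kernels on $X$. A function $\Phi:X\to\mathbb C^{r\times c}$ is a *contractive multiplier* from $H_k\otimes\mathbb C^c$ to $H_\ell\otimes\mathbb C^r$ exactly when
$$\ell I-k\,\Phi\Phi^*\succeq0. \tag{1}$$
The pair $(k,\ell)$ has the *$r\times c$ Pick property* if every $\mathbb C^{r\times c}$-valued function satisfying (1) on a finite subset of $X$ extends to a contractive multiplier. It is a *complete Pick (CP) pair* if this holds for all $r,c$. Padding with zeros shows that square matrices suffice.

For $k=\ell$, the property is characterized by the theorem of McCullough, Quiggin and Agler–McCarthy [M, Q, AM1]. The zero-free complete Pick kernels are those of the form
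$$s=\frac{uu^*}{1-q},\qquad u:X\to\mathbb C\setminus\{0\},\quad q\succeq0,\quad q(x,x)<1. \tag{2}$$
Our problem is to characterize CP pairs.

For a Hermitian function $f$ with $f(z,z)>0$, put
$$f^z(x,y)=f(x,y)-\frac{f(x,z)f(z,y)}{f(z,z)}.$$
Thus $k^z$ is the reproducing kernel of $\{e\in H_k:e(z)=0\}$. A *certificate at $z$* is a function $p\succeq0$ with
$$k^z\preceq pk,\qquad p\ell\preceq\ell^z. \tag{3}$$
Following [MT], a *Shimorin certificate* is a choice of a certificate at every point. A *strong Shimorin certificate* is, for us, a kernel $s$ of the form (2) such that
$$\ell/s\succeq0,\qquad 1-k/s\succeq0.$$

### 1.2 Previous results

Shimorin [S] showed that a strong certificate yields a commutant lifting theorem, and hence the CP property. This extended results of Ball–Trent–Vinnikov [BTV] and Volberg–Treil.

McCullough and Tsikalas showed that a Shimorin certificate is sufficient for the CP property [MT, Theorem 4.5]. Their main theorem proves necessity for normalized diagonal holomorphic kernels $\sum a_\mu x^\mu\bar y^\mu$ with positive coefficients, by way of Carathéodory–Fejér interpolation. For general pairs they obtained weaker necessary conditions. They asked:

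* Does every CP pair have a Shimorin certificate? [MT, Question 10.1]
* Does every holomorphic CP pair on a connected domain have a strong Shimorin certificate? [MT, Question 10.2]

In 2026, Luo, McCullough and Tsikalas [LMT] recorded the necessity problem as still open. They also left open whether CP pairs satisfy a Beurling–Lax–Halmos theorem, which they expected under mild assumptions and obtained for regular diagonal pairs.

### 1.3 New results

*Tangential data* are a finite list $(x_i,\beta_i,\alpha_i)$ with $x_i\in X$, $\beta_i\in\mathbb C^{1\times r}$ and $\alpha_i\in\mathbb C^{1\times c}$. Points may repeat. The *Pick matrix* of the data is
$$P=\big[\ell(x_i,x_j)\beta_i\beta_j^*-k(x_i,x_j)\alpha_i\alpha_j^*\big].$$
Call $\ell$ *connected* if $X$ has no partition into two nonempty sets $X_1,X_2$ with $\ell=0$ on $X_1\times X_2$. Zero-free kernels are connected, and so are continuous kernels on connected spaces.

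**Theorem A.** *For arbitrary kernels $k,\ell$ on a set $X$, the following are equivalent.*

* (a) *$(k,\ell)$ is a CP pair.*
* (b) *For all tangential data with $P\succeq0$, there is a contractive multiplier $\Phi$ with $\beta_i\Phi(x_i)=\alpha_i$ for every $i$.*
* (c) *$(k,\ell)$ has a Shimorin certificate.*

*If $\ell$ is connected, they are also equivalent to each of the following.*

* (d) *There is a certificate at one point.*
* (e) *There is a strong Shimorin certificate.*

The new content is that (a) implies the other conditions. This answers both questions affirmatively. We reprove the known implications to keep the paper self-contained; for holomorphic pairs, the passage from (c) to (e) is [MT, Proposition 3.13].

Connectedness is needed for (e). If $\ell$ is the Kronecker delta, then every pair $(k,\ell)$ is CP, since data can be extended by zero. But (e) forces $k$ to be zero-free.

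Now let $k,\ell$ be holomorphic in $(x,\bar y)$ on a connected open set $\Omega\subset\mathbb C^d$ containing $0$. For a germ or formal series $f=\sum f_{\mu\nu}x^\mu\bar y^\nu$, write $f\succeq_n0$ if $[f_{\mu\nu}]_{|\mu|,|\nu|\le n}\succeq0$. Say that $(k,\ell)$ has the *complete Carathéodory property* if, for every $n$ and every matrix polynomial $W$ with $\ell I-kWW^*\succeq_n0$, some contractive multiplier has the same Taylor coefficients as $W$ through degree $n$.

**Theorem B.** *A pair of holomorphic kernels on $\Omega$ has the complete Carathéodory property if and only if it is a CP pair.*

For a single kernel, the $1\times c$ Pick properties already imply the complete Pick property [AM1]. For pairs, no fixed number of rows is enough.

**Theorem C.** *For every $m\ge1$ there are zero-free, positive definite kernels $k,\ell$ on a set of $2m+3$ points such that $(k,\ell)$ has the $m\times c$ Pick property for every $c$, but is not a CP pair.*

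Section 4 gives three consequences of Theorem A, including the Beurling–Lax–Halmos theorem.

### 1.4 Method

The strategy has a parallel in the work of Gu, Luo, Tsikalas and Zhou [GLTZ] on characteristic functions. They show that a requirement imposed only on special invariant subspaces is "all-or-nothing": it spreads to all invariant subspaces in all multiplicities. The universal statement is then equivalent to an Agler-type decomposition. They also extract positivity by testing on the subspaces $\{e:e(z)=0\}$.

We prove an analogous statement for interpolation. Condition (a) is a lifting property for the special co-invariant subspaces $\operatorname{span}\{\ell(\cdot,x_i)\}\otimes\mathbb C^r$. Condition (b) is the same property for all the subspaces $\operatorname{span}\{\ell(\cdot,x_i)\otimes\beta_i^*\}$. When tested on $\{e:e(z)=0\}$, condition (b) is precisely the convex dual of (3).

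To spread (a) to (b) we need a new mechanism. Certificates on $n$ points let us complete tangential data to matrix data. Condition (a) extends the matrix data, and duality then produces certificates on $n+1$ points.

Induction on the number of points also appears in Knese's proof of the one-kernel theorem [K]. The link between factorization and the Pick property for one kernel is studied in [MTr]. Cone separation and transfer-function realization are standard techniques going back to Agler; see [AM2].

## 2. Three lemmas

The Schur product of matrices is denoted by $\circ$. For Hermitian matrices we use the real pairing
$$\langle A,C\rangle=\sum_{i,j}A_{ij}C_{ij},$$
for which the positive cone is self-dual. A *row* is a function with values in $B(\mathcal G,\mathbb C)$ for some Hilbert space $\mathcal G$. Every scalar $p\succeq0$ equals $bb^*$ for a row $b$.

A contractive multiplier maps functions vanishing at $z$ to functions vanishing at $z$. It therefore satisfies
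$$\ell^zI-k^z\Phi\Phi^*\succeq0. \tag{4}$$

The first lemma is a form of the usual one-step extension. Let $P^z$ be the Pick matrix formed with $(k^z,\ell^z)$, and let $e_1,\dots,e_r$ be the standard basis of $\mathbb C^{1\times r}$.

**Lemma 1.** *If tangential data satisfy $P\succeq0$ and $P^z\succeq0$, then there is $w\in\mathbb C^{r\times c}$ such that the Pick matrix remains positive when the data $(z,e_j,e_jw)$, $1\le j\le r$, are appended.*

*Proof.* Let $U$ have rows $k(x_i,z)k(z,z)^{-1/2}\alpha_i$, and let $V$ have rows $\ell(x_i,z)\ell(z,z)^{-1/2}\beta_i$. Then $P+UU^*-VV^*=P^z\succeq0$. By Douglas's factorization lemma,
$$V=P^{1/2}C^*+UD^*\quad\text{with}\quad CC^*+DD^*\preceq I.$$
Put $\lambda=\ell(z,z)^{1/2}$ and $w=\lambda k(z,z)^{-1/2}D$. The enlarged Pick matrix is
$$\begin{pmatrix}P&\lambda P^{1/2}C^*\\ \lambda CP^{1/2}&\lambda^2(I-DD^*)\end{pmatrix}\succeq\begin{pmatrix}P^{1/2}\\ \lambda C\end{pmatrix}\begin{pmatrix}P^{1/2}\\ \lambda C\end{pmatrix}^*.\qquad\blacksquare$$

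**Lemma 2.** *Let $S,T$ be real-linear maps on the Hermitian matrices of a fixed size, and assume that $q\succeq0$ and $Tq\preceq0$ imply $q=0$. Let $K,L$ be Hermitian. Suppose that $\langle A,K\rangle\le\langle B,L\rangle$ whenever $A,B\succeq0$ satisfy*
$$\langle A,Sq\rangle\le\langle B,Tq\rangle\quad\text{for all }q\succeq0. \tag{5}$$
*Then there is $p\succeq0$ with $K\preceq Sp$ and $Tp\preceq L$.*

*Proof.* The linear map $(q,q',q'')\mapsto(Sq-q',\,Tq+q'')$ vanishes at no nonzero triple of positive matrices. Hence the image $\mathcal C$ of the positive triples is a closed convex cone. We must show that $(K,L)\in\mathcal C$.

If not, some functional $(K',L')\mapsto\langle B,L'\rangle-\langle A,K'\rangle$ is nonnegative on $\mathcal C$ and negative at $(K,L)$. Varying $q'$, $q''$ and $q$ separately gives $A\succeq0$, $B\succeq0$ and (5). This contradicts the hypothesis. ∎

**Lemma 3.** *Let $t=1-bb^*$, where $b$ is a row with $\|b(x)\|<1$ for all $x$. Then*
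$$-t^z=(b-b(z))\Big(I+\frac{b(z)^*b(z)}{t(z,z)}\Big)(b-b(z))^*\succeq0. \tag{6}$$
*Put $\phi=t(z,z)^{1/2}/t(\cdot,z)$ and $p=-\phi\phi^*t^z\succeq0$. For every Hermitian $f$ with $f(z,z)>0$,*
$$(f/t)^z=p\,(f/t)+\phi\phi^*f^z. \tag{7}$$

*Proof.* Write $a=b(z)$, $\xi=b(x)-a$ and $\zeta=b(y)-a$. Then
$$t(x,y)=t(z,z)-\xi a^*-a\zeta^*-\xi\zeta^*,\qquad t(x,z)=t(z,z)-\xi a^*.$$
Substitution gives (6). The definition of $t^z$ gives $1-p=\phi\phi^*t$. Hence
$$(f/t)^z-p\,(f/t)=\phi\phi^*f-\phi\phi^*\,\frac{f(x,z)f(z,y)}{f(z,z)}=\phi\phi^*f^z.\qquad\blacksquare$$

## 3. Proof of Theorem A

**(c) ⇒ (b).** Let $p$ be a certificate at $z$, and take tangential data with $P\succeq0$. With all functions evaluated at $(x_i,x_j)$,
$$P^z=p\circ P+(\ell^z-p\ell)\circ[\beta_i\beta_j^*]+(pk-k^z)\circ[\alpha_i\alpha_j^*]\succeq0.$$
So Lemma 1 applies at every point to all data with positive Pick matrix.

Let $G\subset X$ be a finite set containing all the $x_i$. Apply Lemma 1 successively at each $z\in G$, and call the resulting matrix $\Phi_G(z)$. The principal submatrix belonging to the appended data shows that $\Phi_G$ satisfies (1) on $G$.

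Next take the principal submatrix belonging to the $i$-th original datum and the $r$ data appended at $x_i$. Multiplying it by $(1,-\beta_i)$ on the left and by the adjoint on the right gives
$$-k(x_i,x_i)\,\|\alpha_i-\beta_i\Phi_G(x_i)\|^2\ge0.$$
Hence $\beta_i\Phi_G(x_i)=\alpha_i$.

Finally, $\|\Phi_G(x)\|^2\le\ell(x,x)/k(x,x)$. Extend $\Phi_G$ by zero. By Tychonoff's theorem the net $(\Phi_G)$ has a pointwise cluster point, which is the required multiplier.

**(b) ⇒ (a).** Given $W$ on a finite set, use the data $(x,e_j,e_jW(x))$.

**(a) ⇒ (c).** We prove the following statement by induction on $n$.

> For every $G\subset X$ with $|G|=n$ and every $z\in G$, the restriction of $(k,\ell)$ to $G$ has a certificate at $z$.

For $n=1$, take $p=0$. Assume the statement for $n$. Let $|G|=n+1$, $z\in G$ and $F=G\setminus\{z\}$.

We apply Lemma 2 to matrices indexed by $F$, with
$$Sq=q\circ k,\qquad Tq=q\circ\ell,\qquad K=k^z,\qquad L=\ell^z.$$
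The assumption on $T$ holds because $\ell$ has positive diagonal. Let $A,B\succeq0$ satisfy (5). By self-duality, this means that
$$B\circ\ell-A\circ k\succeq0\quad\text{on }F.$$
Factor $A=\alpha\alpha^*$ and $B=\beta\beta^*$ with $\alpha,\beta:F\to\mathbb C^{1\times n}$. Then $(x,\beta(x),\alpha(x))_{x\in F}$ are tangential data with positive Pick matrix.

By the induction hypothesis, the restriction of $(k,\ell)$ to $F$ satisfies (c). It therefore satisfies (b). So there is $W:F\to\mathbb C^{n\times n}$ with
$$\beta W=\alpha,\qquad \ell I-kWW^*\succeq0\quad\text{on }F.$$
By (a), $W$ extends to a contractive multiplier $\Phi$ on $X$. By (4),
$$B\circ\ell^z-A\circ k^z=\Big[\beta(x)\big(\ell^z(x,y)I-k^z(x,y)\Phi(x)\Phi(y)^*\big)\beta(y)^*\Big]_{x,y\in F}\succeq0.$$
Summing the entries gives $\langle A,k^z\rangle\le\langle B,\ell^z\rangle$.

Lemma 2 now provides $p\succeq0$ satisfying (3) on $F$. Extend $p$ by a zero row and column at $z$. Since $k^z$ and $\ell^z$ also vanish on that row and column, (3) holds on $G$. This completes the induction.

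Now fix $z\in X$, and choose a certificate $p_G$ at $z$ on each finite $G\ni z$. The second inequality in (3) gives $p_G(x,x)\le1$, so $|p_G|\le1$. Extend $p_G$ by zero. A pointwise cluster point of the net $(p_G)$ is a certificate at $z$ on $X$.

**(c) ⇒ (d)** is trivial.

**(d) ⇒ (e), for connected $\ell$.** Let $p$ be a certificate at $z$. Then $p(z,z)=0$, $p(x,x)\le1$ for all $x$, and
$$(1-p)\ell\succeq\ell-\ell^z\succeq0.$$
Suppose that $p(x,x)=1$ and $p(y,y)<1$. The positive function $(1-p)\ell$ vanishes at $(x,x)$, hence also at $(x,y)$. Since $|p(x,y)|<1$, we get $\ell(x,y)=0$. Connectedness therefore forces $p(x,x)<1$ for all $x$.

Put $u=k(\cdot,z)/k(z,z)^{1/2}$. Then
$$uu^*-(1-p)k=pk-k^z\succeq0.$$
On the diagonal, this shows that $u$ has no zeros. So $s=uu^*/(1-p)$ has the form (2). Dividing the last two displays by $uu^*$ gives $\ell/s\succeq0$ and $1-k/s\succeq0$.

**(e) ⇒ (c).** Dividing $k$ and $\ell$ by $uu^*$ does not affect (3). We may thus assume that $k=(1-h)/t$ and $\ell=g/t$, where $t=1-q$, $g,h\succeq0$ and $h(x,x)<1$. For any $z$, take $p$ and $\phi$ from Lemma 3. By (7), and by (6) applied to $1-h$,
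$$\ell^z-p\ell=\phi\phi^*g^z\succeq0,\qquad k^z-pk=\phi\phi^*(1-h)^z\preceq0.\qquad\blacksquare$$

## 4. Consequences

**Corollary 4 (Beurling–Lax–Halmos theorem).** *Let $(k,\ell)$ be a CP pair and $\mathcal E$ a Hilbert space. Every closed $\operatorname{Mult}(H_\ell)$-invariant subspace $\mathcal M\subset H_\ell\otimes\mathcal E$ is the range of a partially isometric multiplier from some $H_k\otimes\mathcal F$.*

*Proof.* Given Theorem A, we can argue as in [CHS, LMT]. Let $\ell_{\mathcal M}$ be the operator-valued kernel of $\mathcal M$. Partition $X$ into the classes of the equivalence relation generated by $\ell(x,y)\neq0$. Multiplication by the indicator of a class is an orthogonal projection leaving $\mathcal M$ invariant. Hence $\ell_{\mathcal M}$ vanishes between different classes.

Fix a class $Y$, a point $z\in Y$ and a certificate $p=bb^*$ at $z$. Since $p\ell\preceq\ell$, the row $b$ is a contractive row multiplier of $H_\ell$. Invariance of $\mathcal M$ gives $(1-p)\ell_{\mathcal M}\succeq0$.

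On $Y$, the proof of (d) ⇒ (e) gives $k=(1-h)uu^*/(1-p)$ with $h\succeq0$ and $h(x,x)<1$. Therefore
$$\frac{\ell_{\mathcal M}}{k}=\frac{(1-p)\ell_{\mathcal M}}{uu^*}\sum_{j\ge0}h^j\succeq0\quad\text{on }Y.$$
Factor the direct sum of these positive functions as $\Phi\Phi^*$. Then $\ell_{\mathcal M}=k\Phi\Phi^*$ on $X$, which says that multiplication by $\Phi$ is a coisometry onto $\mathcal M$. ∎

The BLH pairs of [LMT] are defined by the same conclusion for $\operatorname{Mult}(H_k)$-invariant subspaces. For their *regular* pairs, the two kinds of invariance agree by definition. Hence **every regular CP pair is a BLH pair**.

Some hypothesis of this kind is necessary. On the disc, take $k=e^{x\bar y}$ and $\ell=(1-x\bar y)^{-1}$. Then $s=\ell$ is a strong certificate. The Fock space has only constant multipliers, so the constants form a $\operatorname{Mult}(H_k)$-invariant subspace of $H_\ell$. This subspace has no representation as in Corollary 4, because $1/k$ is not positive.

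**Corollary 5** (cf. [MT, Question 10.3]). *If $(k,\ell)$ is a CP pair, then so is $(k,\ell g)$ for every kernel $g$.*

*Proof.* We have $(\ell g)^z=\ell^zg+(\ell-\ell^z)g^z\succeq\ell^zg$. So every certificate for $(k,\ell)$ is a certificate for $(k,\ell g)$. ∎

**Corollary 6.** *Suppose that $\dim H_k>1$ and that the norm of $H_k$ is the $L^2(\mu)$ norm for a positive measure $\mu$ on $X$. Then $(k,\ell)$ is not a CP pair for any connected $\ell$.*

This covers every weighted Bergman space of dimension greater than one, on every domain.

*Proof.* Otherwise there is a certificate $p=bb^*$ at some $z$, with $\|b(x)\|<1$ for all $x$. Choose $0\ne f\in H_k$ with $f(z)=0$. Since $k^z\preceq k\,bb^*$, we can write $f=bF$ with $F\in H_k\otimes\mathcal G$ and $\|F\|\le\|f\|$. But $|f(x)|<\|F(x)\|$ wherever $F(x)\neq0$. Integration gives $\|f\|<\|F\|$, a contradiction. ∎

## 5. Proof of Theorem B

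We repeat the induction with Taylor polynomials in place of finite sets. Write $f\equiv_nf'$ if $f_{\mu\nu}=f'_{\mu\nu}$ for $|\mu|,|\nu|\le n$. This relation respects products. Moreover, $f\succeq_n0$ exactly when $f\equiv_n\gamma\gamma^*$ for a matrix polynomial $\gamma$. We use two standard facts.

**(F1)** *A function $f$ holomorphic in $(x,\bar y)$ on $\Omega\times\Omega$ is positive if and only if $f\succeq_n0$ for all $n$.*

For the "if" part, take any connected open $\Omega'\Subset\Omega$ containing $0$. The integral operator with kernel $f$ is bounded on the Bergman space of $\Omega'$. It is nonnegative on the span of the vectors representing the Taylor coefficients at $0$, and that span is dense.

**(F2)** *A formal series $e$ is the Taylor series of an element of the closed unit ball of $H_\ell$ if and only if $ee^*\preceq_n\ell$ for all $n$.*

Indeed, taking Taylor coefficients identifies $H_\ell$ with the reproducing kernel space of $[\ell_{\mu\nu}]$ on $\mathbb N^d$.

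### 5.1 A realization lemma

Let $Z=(Z_1,\dots,Z_d)$ be commuting nilpotent matrices acting on $\mathbb C^N$. For an operator $\beta$ into $\mathbb C^N$, an operator-valued germ $W=\sum W_\mu x^\mu$, a scalar germ $f(x,y)$ and an $N\times N$ matrix $B$, put
$$\beta\cdot W=\sum_\mu Z^\mu\beta W_\mu,\qquad f[B]=\sum_{\mu,\nu}f_{\mu\nu}Z^\mu BZ^{*\nu}.$$
Then $(\beta\cdot W)\cdot W'=\beta\cdot(WW')$ and $(ff')[B]=f[f'[B]]$. For a holomorphic row $\gamma$,
$$(\gamma\gamma^*)[\beta\beta^*]=\big(\beta\cdot(I\otimes\gamma)\big)\big(\beta\cdot(I\otimes\gamma)\big)^*.$$
The next lemma is a version of Shimorin's sufficiency theorem.

**Lemma 7.** *On an open set $\Omega'\ni0$, let $b,\eta,\gamma$ be holomorphic rows with $\|b(x)\|,\|\eta(x)\|<1$, and let $u$ be holomorphic and zero-free. Put*
$$k'=\frac{uu^*(1-\eta\eta^*)}{1-bb^*},\qquad\ell'=\frac{\gamma\gamma^*}{1-bb^*}.$$
*If matrices $\alpha,\beta$ satisfy $\ell'[\beta\beta^*]\succeq k'[\alpha\alpha^*]$, then there is a holomorphic $W$ on $\Omega'$ with $\beta\cdot W=\alpha$ and $\ell'I-k'WW^*\succeq0$.*

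*Proof.* Write $\ell'[\beta\beta^*]-k'[\alpha\alpha^*]=\rho\rho^*$, and set
$$\xi=(\rho,\ \alpha\cdot uI),\qquad\Delta=(I\otimes b)\oplus(I\otimes\eta),\qquad\Gamma=I\otimes\gamma.$$
Applying $(1-bb^*)[\,\cdot\,]$ to the equation defining $\rho$ gives
$$\xi\xi^*=(\xi\cdot\Delta)(\xi\cdot\Delta)^*+(\beta\cdot\Gamma)(\beta\cdot\Gamma)^*.$$
By Douglas's lemma, there is a contraction $U=\binom{U_1}{U_2}$ with $\xi=(\xi\cdot\Delta)U_1+(\beta\cdot\Gamma)U_2$. Hence $\xi=\beta\cdot\Xi$, where
$$\Xi=\Gamma U_2(I-\Delta U_1)^{-1}$$
is holomorphic on $\Omega'$. Split $\Xi=(Q,\ uW)$ in the same way as $\xi$. Then $\beta\cdot W=\alpha$.

Since $\Xi=(\Xi\Delta,\ \Gamma)U$, the function
$$D=\Xi\Delta\Delta^*\Xi^*+\Gamma\Gamma^*-\Xi\Xi^*=\gamma\gamma^*I-(1-bb^*)QQ^*-uu^*(1-\eta\eta^*)WW^*$$
is positive. Therefore $\ell'I-k'WW^*=QQ^*+D/(1-bb^*)\succeq0$. ∎

### 5.2 Pick implies Carathéodory

Theorem A gives a certificate $p=bb^*$ at $0$. The row $b$ is a multiplier of $H_\ell$, so it is holomorphic. The proof of (d) ⇒ (e) now shows that $(k,\ell)$ has the form in Lemma 7 with $\Omega'=\Omega$.

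Let $W$ be an $r\times c$ polynomial with $\ell I-kWW^*\succeq_n0$. Let $Z_j$ be multiplication by $x_j$ on the $\mathbb C^r$-valued polynomials modulo terms of degree greater than $n$, written in the monomial basis. Let $\beta$ be the inclusion of the constants.

Then $\alpha=\beta\cdot W$ is the column of Taylor coefficients of $W$ through degree $n$. Moreover, $\ell[\beta\beta^*]-k[\alpha\alpha^*]$ is the truncated coefficient matrix of $\ell I-kWW^*$. Lemma 7 gives a contractive multiplier $\Phi$ with $\beta\cdot\Phi=\alpha$, as required.

### 5.3 Carathéodory implies Pick

Here $k^0,\ell^0$ denote the Schur complements at $0$. We construct by induction polynomials $p_n(x,\bar y)$ with positive coefficient matrices supported in $1\le|\mu|,|\nu|\le n$, such that
$$k^0\preceq_np_nk,\qquad p_n\ell\preceq_n\ell^0. \tag{8}$$
Start with $p_0=0$.

Suppose that $p_n=bb^*$ has been found, and put $u=k(\cdot,0)/k(0,0)^{1/2}$. By (8), there are polynomial rows $\eta,\gamma$ with
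$$\frac{p_nk-k^0}{uu^*}\equiv_n\eta\eta^*,\qquad(1-p_n)\ell\equiv_n\gamma\gamma^*.$$
Both $b$ and $\eta$ vanish at $0$. So Lemma 7 applies near $0$, and its functions satisfy $k'\equiv_nk$ and $\ell'\equiv_n\ell$.

Let $\mathcal I=\{\mu:1\le|\mu|\le n+1\}$, and identify matrices indexed by $\mathcal I$ with polynomials in $(x,\bar y)$. Let $Sq,Tq,K,L$ be the $\mathcal I\times\mathcal I$ coefficient matrices of $qk,q\ell,k^0,\ell^0$ respectively. These four germs have no terms with $\mu=0$ or $\nu=0$.

If $q\succeq0$, then $Tq\succeq0$. If also $Tq\preceq0$, then $q\ell\equiv_{n+1}0$, and hence $q=0$. So $T$ satisfies the assumption of Lemma 2.

Define $Z_j$ on $\mathbb C^{\mathcal I}$ by $(Z_jv)_\mu=v_{\mu+e_j}$, where entries outside $\mathcal I$ are zero. Then $Z^\sigma=0$ for $|\sigma|>n$, and
$$\langle A,Sq\rangle=\langle k[A],q\rangle,\qquad\langle B,Tq\rangle=\langle\ell[B],q\rangle.$$

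Let $A=\alpha\alpha^*$ and $B=\beta\beta^*$ satisfy (5). Then $\ell'[B]=\ell[B]\succeq k[A]=k'[A]$. Lemma 7 gives a germ $W$ with $\beta\cdot W=\alpha$ and $\ell I-kWW^*\succeq_n0$. Both conditions depend only on the Taylor polynomial of $W$ of degree $n$. The Carathéodory property therefore gives a contractive multiplier $\Phi$ with $\beta\cdot\Phi=\alpha$. In terms of rows, this reads $\alpha_\mu=\sum_\sigma\beta_{\mu+\sigma}\Phi_\sigma$. By (4),
$$\langle B,L\rangle-\langle A,K\rangle=\sum_{\mu,\nu\in\mathcal I}\beta_\mu\,(\ell^0I-k^0\Phi\Phi^*)_{\mu\nu}\,\beta_\nu^*\ge0.$$
Lemma 2 produces $p_{n+1}$.

*Passage to the limit.* Since $0\preceq_np_n\ell\preceq_n\ell^0$, each coefficient of $p_n\ell$ is bounded in $n$. Dividing by $\ell$, the same holds for $p_n$. A subsequence therefore converges coefficientwise to a formal series $p$ that has a positive coefficient matrix and satisfies (8) for every $n$. Write $p=\sum_jb_jb_j^*$, with scalar formal series $b_j$ and coefficientwise convergence.

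If $e$ is in the unit ball of $H_\ell$, then $(b_je)(b_je)^*\preceq_np\ell\preceq_n\ell$ for all $n$. By (F2), $b_je$ is the Taylor series of a function $M_je\in H_\ell$. The identity theorem gives $e'M_je=eM_je'$ on $\Omega$ for any two such $e,e'$. Since $H_\ell$ has no common zero, the quotients $M_je/e$ define a holomorphic function on $\Omega$ with Taylor series $b_j$.

By (F1), $\ell\sum_{j\le J}b_jb_j^*\preceq\ell$ on $\Omega$ for each $J$. So the partial sums are bounded by $1$. By Montel's theorem, they converge locally uniformly to a function with Taylor series $p$. By (F1) and (8), this function is a certificate at $0$. Since $\ell$ is connected, Theorem A shows that $(k,\ell)$ is a CP pair. ∎

## 6. Proof of Theorem C

We start from a pair with a strong certificate, for which some of the dual inequalities in Lemma 2 are equalities. We then perturb $\ell$ so that the inequalities fail, but only for matrices $B$ of rank greater than $m$.

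Let $d=m+1$ and $N=2d+1$, and let $X$ be the set of $N$-th roots of unity. Define
$$b(x)=(x^j)_{j=1}^d,\qquad\eta(x)=(x^j+x^{d+j})_{j=1}^d,\qquad\rho(x)=x^d/\sqrt N.$$
Regard $b,\eta$ as $N\times d$ matrices and $\rho$ as a unit column vector. The constant vector $\mathbf 1$ and the columns of $b$ and $\eta$ form a basis of $\mathbb C^X$. Hence the space $E=\{v:\mathbf 1^Tv=0\}$ is the algebraic direct sum of
$$E_1=\{v\in E:\eta^Tv=0\},\qquad E_2=\{v\in E:b^Tv=0\}.$$
We have $\rho\in E_2$. Each of the sums $\sum_x\rho b_ib_j$ and $\sum_x\rho b_i\eta_j$ equals $\sqrt N$ if $i+j=d+1$, and $0$ otherwise. Consequently
$$b^T(\rho\rho^*\circ bb^*)\,\bar\eta=NI_d. \tag{9}$$

For a subspace $V\subset\mathbb C^X$, let $\mathcal H(V)$ be the space of Hermitian matrices with range in $V$. For $0<\delta\le\varepsilon<1/(4d)$ and $0<\theta<1$, put
$$t=1-\varepsilon bb^*,\qquad t_1=1-\delta\eta\eta^*,\qquad\psi=\theta I-\bar\rho\rho^T.$$
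Here $1$ is the constant function and $I$ is the identity matrix. Note that $\langle B,\psi\rangle=\theta\operatorname{tr}B-\rho^*B\rho$. Define
$$\Lambda:\mathcal H(E_1)\times\mathcal H(E_2)\to\mathcal H(E),\qquad\Lambda(A,R)=A\circ t_1+R\circ t.$$
The values lie in $\mathcal H(E)$ because their column sums vanish. As $\varepsilon\to0$, the map $\Lambda$ tends to the injective map $(A,R)\mapsto A+R$.

**Step 1.** *There are $\theta$ and $\varepsilon_0$ with the following property. If $\delta\le\varepsilon\le\varepsilon_0$, then every nonzero $B\succeq0$ of rank at most $m$ in the range of $\Lambda$ satisfies $\langle B,\psi\rangle>0$.*

Suppose not. Then there are $\delta_n\le\varepsilon_n\to0$ and positive matrices $B_n=\Lambda_n(A_n,R_n)$ of trace $1$ and rank at most $m$, with $\rho^*B_n\rho\to1$. It follows that $B_n\to\rho\rho^*$. By injectivity of the limit map, $(A_n,R_n)\to(0,\rho\rho^*)$.

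Since $A_n\bar\eta=0$ and $b^TR_n=0$, equation (9) gives
$$-\varepsilon_n^{-1}\,b^TB_n\bar\eta=b^T\Big(\frac{\delta_n}{\varepsilon_n}A_n\circ\eta\eta^*+R_n\circ bb^*\Big)\bar\eta\longrightarrow NI_d.$$
The left side has rank at most $m<d$, a contradiction. Fix $\theta$ and $\varepsilon_0$ accordingly.

**Step 2: the kernels.** Choose positive matrices $A_0,R_0$ with ranges exactly $E_1,E_2$, so close to $0$ and $\rho\rho^*$ respectively that $\langle A_0+R_0,\psi\rangle<0$. The range of $A_0+R_0$ is $E$. Fix $\varepsilon\le\varepsilon_0$ so small that, for every $\delta\le\varepsilon$, the matrix $B_0=\Lambda(A_0,R_0)$ satisfies
$$B_0\succeq0,\qquad\operatorname{ran}B_0=E,\qquad\langle B_0,\psi\rangle<0. \tag{10}$$

The function $1/t$ is a power series in $x\bar y$ with all coefficients positive, so it is positive definite on $X$. Fix $\delta\in(0,\varepsilon]$ so small that $t_1/t$ is also positive definite. Put
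$$k=\frac{t_1}{t},\qquad\ell=\frac gt,\qquad g=1+\tau\psi.$$
For small $\tau>0$, both kernels are positive definite and zero-free.

**Step 3: an identity.** Fix $z\in X$ and put $F=X\setminus\{z\}$. Let $\phi$ be the function associated with $t$ and $z$ in Lemma 3. Let $J:\mathbb C^F\to E$ be the isomorphism that extends a vector so that its entries sum to zero. For a Hermitian matrix $C$ on $F$, put
$$C^\sharp=J(\phi\phi^*\circ C)J^*.$$
This is a linear bijection onto $\mathcal H(E)$, independent of $\tau$. It preserves rank, and $C\succeq0$ if and only if $C^\sharp\succeq0$. The restriction of $C^\sharp$ to $F$ is $\phi\phi^*\circ C$, and an element of $\mathcal H(E)$ is determined by its restriction to $F$.

Suppose that $A,B,R\succeq0$ are matrices on $F$ with $R=B\circ\ell-A\circ k$, or equivalently
$$B\circ g=A\circ t_1+R\circ t. \tag{11}$$
Schur complements at $z$ vanish on the row and column of $z$. So (7) gives
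$$D:=\langle B,\ell^z\rangle-\langle A,k^z\rangle=\langle A^\sharp,-t_1^z\rangle+\langle R^\sharp,-t^z\rangle+\langle B^\sharp,g^z\rangle. \tag{12}$$

By (6), the first two terms on the right are nonnegative. The first vanishes exactly when $(\eta-\eta(z))^TA^\sharp=0$, that is, when $A^\sharp\in\mathcal H(E_1)$. Likewise, the second vanishes exactly when $R^\sharp\in\mathcal H(E_2)$.

For the third term, we have
$$g^z(x,y)=\tau\big(\psi(x,y)-\psi(x,z)-\psi(z,y)+\psi(z,z)\big)+O(\tau^2).$$
The row and column sums of $B^\sharp$ vanish, so
$$\langle B^\sharp,g^z\rangle=\tau\langle B^\sharp,\psi\rangle+O(\tau^2\|B^\sharp\|). \tag{13}$$

**Step 4.** *For small $\tau>0$, the pair is not CP.*

Choose $A,R$ with $A^\sharp=A_0$ and $R^\sharp=R_0$, and define $B$ by (11). Then $B^\sharp=B_0+O(\tau)$ within $\mathcal H(E)$. By (10), $B\succeq0$ for small $\tau$. By (10), (12) and (13),
$$D=\tau\langle B_0,\psi\rangle+O(\tau^2)<0.$$
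A certificate $p$ at $z$ would give $D\ge\langle R,p\rangle\ge0$. So there is none, and by Theorem A the pair is not CP.

**Step 5.** *For small $\tau>0$, we have $D\ge0$ for every $z$ and all $A,B,R\succeq0$ satisfying (11) with $\operatorname{rank}B\le m$.*

Otherwise there are a fixed $z$, a sequence $\tau_n\downarrow0$, and such triples $(A_n,B_n,R_n)$ with $D_n<0$. The diagonal of (11) bounds $A_n$ and $R_n$ by a constant times $\|B_n\|$. In particular $B_n\ne0$. Normalize so that $\operatorname{tr}B_n^\sharp=1$, and pass to a subsequence converging to $(A,B,R)$.

By (12) and (13), the first two terms of (12) tend to zero, and $\langle B^\sharp,\psi\rangle\le0$. Hence $A^\sharp\in\mathcal H(E_1)$ and $R^\sharp\in\mathcal H(E_2)$. The limit of (11) then gives $B^\sharp=\Lambda(A^\sharp,R^\sharp)$. Since $B^\sharp$ is positive, nonzero and of rank at most $m$, this contradicts Step 1.

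**Step 6: the $m\times c$ Pick property.** Fix $\tau$ small enough for Steps 4 and 5. Let $W:Y\to\mathbb C^{m\times c}$ satisfy (1) on $Y\subset X$, and let $z\notin Y$.

For any $\beta:Y\to\mathbb C^{1\times m}$, put $B=\beta\beta^*$ and $A=(\beta W)(\beta W)^*$, extended by zero to $X\setminus\{z\}$. Then $B\circ\ell-A\circ k\succeq0$ and $\operatorname{rank}B\le m$. Step 5 gives
$$\sum_{x,y\in Y}\beta(x)\big(\ell^z(x,y)I-k^z(x,y)W(x)W(y)^*\big)\beta(y)^*\ge0.$$
As $\beta$ is arbitrary, $\ell^zI-k^zWW^*\succeq0$ on $Y$. By Lemma 1, $W$ extends to $Y\cup\{z\}$ with (1) preserved. Repeating this extends $W$ to all of $X$. ∎
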